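\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title[Multiply monogenic orders]{Multiply monogenic orders:\\ classification and uniform bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an integrally closed domain of characteristic $0$, finitely generated over $\Z$, and let $K$ be an extension of degree $d\geq 3$ of its quotient field $L$. We classify the relations $A[\alpha]=A[\beta]$ between $A$-orders in $K$, without any condition on the Galois group. There are five types: the two found by B\'erczes, Evertse and Gy\H{o}ry, one more in degree $4$, and two in degree $6$. None of them can be omitted. Up to affine transformations over $L$, the number of remaining relations is bounded in terms of $d$ and the rank of a unit group, and for $A=\Z$ in terms of $d$ alone. A bound of the same kind holds for three times monogenic orders. We also show that the number of exceptional orders itself cannot be bounded in terms of $d$.
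\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We begin with the ground ring $\Z$ and postpone the general statements to Section \ref{s2}.

Let $K$ be a number field of degree $d\geq3$. Two of its integers $\alpha,\beta$ are \emph{$\Z$-equivalent} if $\beta\pm\alpha\in\Z$ for one of the signs. By a theorem of Gy\H{o}ry \cite{Gy76}, the $\alpha$ for which $\Z[\alpha]$ is a given order in $K$ form finitely many equivalence classes. If there are at least $k$ classes, the order is \emph{$k$ times monogenic}.

\smallskip\noindent
{\bf Definition.} A \emph{twin pair} in $K$ is a pair $(\alpha,\beta)$ of $\Z$-inequivalent algebraic integers with $\Q(\alpha)=K$ and $\Z[\alpha]=\Z[\beta]$. Two pairs are \emph{equivalent} if their respective components are $\Z$-equivalent.
\smallskip

Following B\'erczes, Evertse and Gy\H{o}ry \cite{BEG}, we say that a twin pair is of {\bf type I} if $\beta=(a_1\alpha+a_2)/(a_3\alpha+a_4)$ with $\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)\in{\rm GL}(2,\Z)$, and of {\bf type II} if $d=4$ and each of $\alpha,\beta$ is a quadratic polynomial in the other. An order has a given type if it is generated by a pair of that type.

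Refining work of B\'erczes \cite{Be}, these authors proved that $K$ has only finitely many three times monogenic orders. They also proved that almost all two times monogenic orders are of type I or II, provided that $d=3$ or the Galois group of the normal closure is four times transitive \cite[Theorems 1.1, 1.2]{BEG}. They expected a structure theorem for every $K$, and pointed out that their method gives no bound for the number of exceptions in either theorem. Evertse \cite{Ev} extended the second theorem to rationally monogenic orders for five times transitive groups, again without such a bound. Quartic fields were recently considered by Akhtari and Shumaker \cite{AS}.

We deal with both questions. The first result is a uniform version of \cite[Theorem 1.1]{BEG}. Throughout, $C(d)$ denotes a number depending only on $d$.

\begin{theorem}\label{T1}
Let $K$ be a number field of degree $d\geq3$. There are integers $\alpha_1,\dots,\alpha_n$ of $K$ and positive integers $N_1,\dots,N_n$, with $0\leq n\leq C(d)$, such that the three times monogenic orders in $K$ are precisely the orders $\Z[m\alpha_j]$ with $m\mid N_j$.
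\end{theorem}

For the second result we need two further types. A twin pair is of {\bf type III} if $d=4$ and it is equivalent to
\[
(\alpha,\,i\alpha),\qquad\text{where } i^2=-1,\quad \alpha^2=m+i,\quad m\in\Z .
\]
It is of {\bf type IV} if $d=6$ and it is equivalent to
\[
(\rho\theta,\,\rho^2\theta),\qquad\text{where } \rho^2+\rho+1=0,\quad \theta^3=\pm\theta+m,\quad m\in\Z .
\]

\begin{theorem}\label{T2}
Let $K$ be any number field of degree $d\geq3$. There are twin pairs $(\alpha_j,\beta_j)$ and positive integers $N_j$ $(1\leq j\leq n)$, with $0\leq n\leq C(d)$, such that up to equivalence the twin pairs in $K$ which are of none of the types {\rm I--IV} are precisely the pairs $(m\alpha_j,m\beta_j)$ with $m\mid N_j$.
\end{theorem}

\begin{corollary}
All but finitely many two times monogenic orders in $K$ are of type {\rm I} if $d\neq4,6$, of type {\rm I}, {\rm II} or {\rm III} if $d=4$, and of type {\rm I} or {\rm IV} if $d=6$.
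\end{corollary}

In both theorems, at most $C(d)$ of the exceptional orders are not of the form $\Z[m\gamma]$ with $m>1$ and $\gamma$ integral. The factors $m$ cannot be ignored, as Examples 3 and 4 below show.

It is stated in \cite[Theorem 1.3]{AS} that types I and II suffice in every quartic field. The corollary confirms this except for the fields $\Q(\sqrt{m+i})$, $m\neq0$. For these fields, Example 1 shows that the statement is false.

As in \cite{BEG}, we start from the fact that the numbers $(\beta^{(i)}-\beta^{(j)})/(\alpha^{(i)}-\alpha^{(j)})$ are units. We view them as the slopes determined by $d$ points in a plane; the relations among such slopes were studied by Martin \cite{Ma}. The main work is to classify the cosets of tori that consist of slope vectors and have a transitive group of symmetries. The count then rests on the theorem of Evertse, Schlickewei and Schmidt \cite{ESS}. That theorem does not bound heights, so our proofs do not determine the $\alpha_j$ or $N_j$ effectively.

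We close this section with four constructions.

\smallskip\noindent
{\bf Example 1.} Let $\alpha^2=m+i$ with $m\neq0$, and $K=\Q(\alpha)$. Then $d=4$, as $m^2+1$ is not a square. For $\beta=i\alpha$ we have $\beta=\alpha^3-m\alpha$ and $\alpha=\beta^3+m\beta$. So $(\alpha,\beta)$ is a twin pair, not of type II. It is not of type I either, since
\[
(a_3\alpha+a_4)\beta\in a_4\alpha^3+a_3m\alpha^2+\Q\alpha+\Q .
\]
The Pell equation $x^2+2mxy-y^2=1$ has infinitely many solutions, and each gives a generator $\alpha'=(x+yi)\alpha$ of $K$ with $\alpha'^2\in\Z+i$. For instance, $\Q(\sqrt{1+i})$ contains $\sqrt{-7+i}$ and $\sqrt{41+i}$. The $\alpha'$ have trace $0$, so they lie in infinitely many equivalence classes and generate infinitely many orders. By Theorem \ref{T1}, almost all of these orders have only two classes of generators, and are therefore of neither type I nor type II.

\smallskip\noindent
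{\bf Example 2.} Let $\theta$ be a cubic number with $\theta^3=e\theta+m$, $e=\pm1$, and let $K=\Q(\rho,\theta)$. For $\alpha=\rho\theta$, $\beta=\rho^2\theta$ we have
\[
-\alpha-\beta=\theta=e(\alpha^3-m)=e(\beta^3-m).
\]
So $(\alpha,\beta)$ is a twin pair. It is not of type I, because $\alpha$ has degree $6>4$. The number $\xi=x\theta+y(3\theta^2-2e)$ has trace $0$ and satisfies $\xi^3\in(ex^2+9mxy+3y^2)\xi+\Z$. This binary form has positive non-square discriminant $81m^2-12e$, so it takes the value $e$ infinitely often. As before, $K$ has infinitely many orders of type IV which are not of type I.

\smallskip\noindent
{\bf Example 3.} Let $d\geq3$, $N\geq1$, and let $\alpha$ be a zero of the Eisenstein polynomial $X^d+2(1+NX)(1+2NX)$. Then $1+N\alpha$ and $1+2N\alpha$ are units. Hence for $m\mid N$ the order $\Z[m\alpha]$ has the inequivalent generators $m\alpha/(1+hN\alpha)$, $h=0,1,2$. So the number of orders in Theorem \ref{T1} is not bounded in terms of $d$.

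\smallskip\noindent
{\bf Example 4.} We adapt a construction from \cite{BEGRS}. Let $d\geq4$, and let $g\in\Z[X]$ consist of the terms of degree $<d$ of the compositional inverse of $X+X^2$. Then $g(X+X^2)=X+X^dh(X)$ with $\deg h\leq d-2$ and $h(-1)=\pm1$. Also $h(X)h(-1-X)=H(X+X^2)$ with $H\in\Z[X]$. Let $\alpha$ be a zero of the Eisenstein polynomial $X^d-2h(-1-NX)$, and put $\beta=\alpha+N\alpha^2$. Then
\[
\alpha=N^{-1}g(N\beta)-2N^{d-1}H(N\beta)\in\Z[\beta].
\]
For $m\mid N$ we have $m\beta\in\Z[m\alpha]$, so $(m\alpha,m\beta)$ is a twin pair, by a comparison of discriminants. As $\beta$ is quadratic in $\alpha$, only type II could occur. But that would force $\alpha$ to have trace $-2/N$, whereas its trace is $0$. So for $d\geq4$ the number of pairs in Theorem \ref{T2} is unbounded too.

\section{Results over finitely generated domains}\label{s2}

From now on, $A$ is an integrally closed domain of characteristic $0$, finitely generated over $\Z$, with quotient field $L$. Let $K/L$ be an extension of degree $d\geq3$ with normal closure $G$, and let $A_G$ be the integral closure of $A$ in $G$. Then $A_G$ is a finitely generated domain, so the group
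\[
\Gamma=A_G[1/6]^*
\]
is finitely generated by Roquette's theorem \cite{Ro}. Let $r$ be its rank.

For $S=A$ or $L$, two elements $\alpha,\beta\in K$ are \emph{$S$-equivalent} if $\beta\in S^*\alpha+S$. An \emph{$A$-order} is a ring between $A$ and $K$ that is integral over $A$ and has quotient field $K$. Twin pairs and $k$ times monogenic $A$-orders are defined as before, with $A,L$ in place of $\Z,\Q$. Each $A$-order has finitely many $A$-equivalence classes of generators \cite{Gy82}.

\begin{theorem}\label{T3}
The $\alpha$ for which $A[\alpha]$ is a three times monogenic $A$-order in $K$ lie in at most $C(d)^{r+1}$ $L$-equivalence classes.
\end{theorem}

For $\xi\in K$ put $\xi_0=\xi-d^{-1}{\rm Tr}_{K/L}(\xi)$, and let $\rho$ denote a primitive cube root of unity. The types of a twin pair $(\alpha,\beta)$ are now the following.
\begin{itemize}
\item[\bf I.] $\beta$ is the image of $\alpha$ under a fractional linear transformation over $L$.
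\item[\bf II.] $d=4$, and each of $\alpha,\beta$ is a quadratic polynomial over $A$ in the other.
\item[\bf III.] $d=4$ and $\beta_0=\lambda\alpha_0$, where $\lambda\notin L$, $\lambda^2\in L$ and $\alpha_0^2\in L(\lambda)$.
\item[\bf IV.] $d=6$, $\alpha_0=\rho\theta$ and $\beta_0=c\rho^2\theta$, where $c\in L^*$ and $\theta\in K$ has degree $3$ and trace $0$ over $L$.
\item[\bf V.] $d=6$, $\alpha_0=\theta+\eta$ and $\beta_0=c(4/\theta+3/\eta)$, where $\theta,\eta\in K$ and $c,\theta^3,\eta^2\in L^*$.
\end{itemize}
A twin pair of none of these types is called \emph{sporadic}.

\begin{theorem}\label{T4}
The components of the sporadic pairs in $K$ lie in at most $C(d)^{r+1}$ $L$-equivalence classes, and they generate only finitely many $A$-orders.
\end{theorem}

Type V does not occur over $\Z$ (Section \ref{s8}), but it is needed in general. Take $A=\Z[1/6]$, $K=\Q(\sqrt[3]{2},i)$, and
\[
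\theta=2^n\sqrt[3]{2},\qquad \alpha=\theta+i,\qquad\beta=4/\theta+3/i\qquad(n\geq0).
\]
A difference of two conjugates of $\alpha$ is $a$, $b$ or $a+b$, where $a=(\rho^j-\rho^l)\theta$ and $b=\pm2i$ are units. The corresponding difference for $\beta$ is $12/a$, $12/b$ or $12(a+b)/ab$, a unit multiple of it. Modulo a maximal ideal of $A_G$, no three conjugates coincide. Hence, by the Chinese remainder theorem, the interpolation polynomials expressing $\beta$ in $\alpha$ and $\alpha$ in $\beta$ have coefficients in every localization of $A_G$, and so in $A$. Thus $(\alpha,\beta)$ is a twin pair. It is not of type IV, as $\rho\notin K$. It is not of type I, as the three conjugates $\rho^j\theta+i$ would force the pole of the transformation to be $i$. Varying $n$ and applying Theorem \ref{T3} with (F3) below, we get infinitely many $A$-orders which are of type V only.

\section{Equations with unknowns from a group of finite rank}\label{s3}

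Let $\kk\supset G$ be an algebraic closure of $L$. We use the following well-known quantitative form of Laurent's theorem \cite{La}.

\begin{lemma}\label{ML}
For all $n,D$ there are a number $c$ and a finite set $\mathcal H$ of subtori of $\mathbb G_m^n$, depending only on $n,D$, with the following property. If $\mathcal W\subset(\kk^*)^n$ is defined by polynomials of degree at most $D$, then $\mathcal W\cap\Gamma^n$ is covered by at most $c^{r+1}$ cosets of members of $\mathcal H$, each contained in $\mathcal W$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{ESS}, an equation $a_1X_1+\dots+a_sX_s=1$ with $a_i\in\kk^*$ has at most $\exp((6s)^{3s}(r'+1))$ solutions without vanishing subsums in a subgroup of $(\kk^*)^s$ of rank $r'$. The set $\mathcal W$ can be defined by a bounded number of polynomials. For a point of $\mathcal W\cap\Gamma^n$, split the terms of each polynomial into minimal vanishing subsums. For a given splitting, the quotients of terms within the subsums have at most $c_1^{r+1}$ systems of values, with $c_1=c_1(n,D)$. Each system defines a coset, contained in $\mathcal W$, of an algebraic group depending only on the splitting. Take the connected components of these cosets.
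\end{proof}

\section{Other auxiliary results}\label{s4}

A \emph{configuration} over a field containing $\kk$ is a system of points $P_i=(x_i,y_i)$, $1\leq i\leq d$, not all on a line, with distinct $x_i$ and distinct $y_i$. We often write $i$ for $P_i$. Put $x_{ij}=x_i-x_j$ and $y_{ij}=y_i-y_j$. The $x_{ij}$ are the \emph{sides}, and the $e_{ij}=y_{ij}/x_{ij}$ the \emph{slopes}. A \emph{triangle} is a non-collinear triple; its three slopes are distinct. The second divided difference $\delta_{ijk}$ of $y$ with respect to $x$ is symmetric in $i,j,k$, and
\begin{equation}\label{tri}
\delta_{ijk}\,x_{jk}=e_{ij}-e_{ik},\qquad (e_{ij}-e_{jk})\,x_{ij}=(e_{ik}-e_{jk})\,x_{ik}.
\end{equation}
Any two sides are linked by a chain of triangles: if $i,j,k$ are collinear and $m$ is off their line, one passes from $ij$ to $ik$ through $im$. So the slopes determine the ratios of the sides. In particular, if $1,2,3$ lie on a line of slope $w_0$, and $w_i=e_{mi}$ for a point $m$ off this line, then
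\begin{equation}\label{line}
x_{23}:x_{31}:x_{12}=(w_0-w_1)(w_2-w_3):(w_0-w_2)(w_3-w_1):(w_0-w_3)(w_1-w_2).
\end{equation}

For $f\in\kk(t)^*$ put $\kappa(f)=\ord f+\deg f$, where $\ord$ is the order at $t=0$ and $-\deg$ the order at $t=\infty$.

\begin{lemma}\label{mirror}
If all slopes of a configuration over $\kk(t)$ have the form $e_{ij}=c_{ij}t^{n_{ij}}$ with $c_{ij}\in\kk^*$, then $\kappa(x_{ij})+\kappa(y_{ij})=2(\kappa(x_{ij})+n_{ij})$ does not depend on $i,j$.
\end{lemma}

\begin{proof}
In a triangle, \eqref{tri} gives $\kappa(x_{jk})+n_{jk}=n_{ij}+n_{ik}+n_{jk}-\kappa(\delta_{ijk})$, which is symmetric in $i,j,k$. Now use chains of triangles.
\end{proof}

Let $\xi\mapsto\xi^{(i)}$ $(1\leq i\leq d)$ be the $L$-embeddings of $K$ in $\kk$. For a twin pair $(\alpha,\beta)$ put $\alpha_{ij}=\alpha^{(i)}-\alpha^{(j)}$ and $\ve_{ij}=(\beta^{(i)}-\beta^{(j)})/\alpha_{ij}$. We quote three facts from \cite[Lemmas 6.1--6.3, 7.2]{BEG}.
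\begin{itemize}
\item[(F1)] $\ve_{ij}\in A_G^*$, and $\alpha,\beta$ are not $L$-equivalent.
\item[(F2)] Two primitive elements of $K/L$ are $L$-equivalent if and only if they have the same ratios $\alpha_{ij}/\alpha_{12}$.
\item[(F3)] The components of twin pairs that belong to a given $L$-equivalence class lie in finitely many $A$-equivalence classes.
\end{itemize}
By (F1) and (F2), the points $(\alpha^{(i)},\beta^{(i)})$ form a configuration. Since $\beta\in A[\alpha]$, its divided differences lie in $A_G$, so
\begin{equation}\label{div}
\alpha_{jk}\ \text{ divides }\ \ve_{ij}-\ve_{ik}\ \text{ in } A_G .
\end{equation}

Let $\TT$ be the torus of all tuples $(e_{ij})$, with $e_{ij}=e_{ji}\neq0$ for $i\neq j$, taken modulo a common factor. Its coordinates are the $e_{ij}/e_{12}$. A twin pair has a \emph{slope point} $\ve=(\ve_{ij})\in\TT$, with coordinates in $\Gamma$. By \eqref{tri} and (F2), this point determines the $L$-equivalence classes of $\alpha$ and $\beta$. It lies in the set $\VV\subset\TT$ where the linear system
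\begin{equation}\label{sys}
y_i-y_j=e_{ij}(x_i-x_j)\qquad(1\leq i<j\leq d)
\end{equation}
has a solution with the $x_i$ not all equal. This is a rank condition, so $\VV$ is closed, and it depends only on $d$.

\begin{lemma}\label{generic}
Let $Z\subset\VV$ be an irreducible closed subvariety containing the slope point $\ve$ of $(\alpha,\beta)$. Then the functions $e_{ij}/e_{12}$ are the slopes of a configuration over $\kk(Z)$, unique up to translation and a common factor. Each ratio $x_{ij}/x_{lm}$ is a quotient of two products of at most $d^2$ differences of slopes, none vanishing at $\ve$, and its value at $\ve$ is $\alpha_{ij}/\alpha_{lm}$.
\end{lemma}

\begin{proof}
Take a solution of \eqref{sys} over $\kk(Z)$ with the $x_i$ not all equal. It satisfies the second identity in \eqref{tri}. If $ijk$ is a triangle for $(\alpha,\beta)$, both coefficients in that identity are non-zero at $\ve$. Chains of such triangles give all the assertions, including $x_{ij}\neq0$.
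\end{proof}

We say that a configuration has \emph{shape} I,\,\dots,\,V if the corresponding condition below holds, after renumbering the points and moving their centroid to the origin.
\begin{itemize}
\item[I.] The vectors $(1)_i$, $(x_i)_i$, $(y_i)_i$, $(x_iy_i)_i$ are linearly dependent.
\item[II.] $d=4$, and $e_{ij}=-e_{kl}$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$.
\item[III.] The points are $\pm(a,\lambda a)$, $\pm(b,-\lambda b)$.
\item[IV.] The points are $(\rho^h\theta_j,\lambda\rho^{-h}\theta_j)$, with $h=\pm1$, $j\in\Z/3$ and $\sum\theta_j=0$.
\item[V.] The points are $(\rho^j\theta,\rho^{-j}\theta')\pm(\eta,\eta')$, with $j\in\Z/3$ and $3\theta\theta'=4\eta\eta'$.
\end{itemize}
These conditions are unaffected by scaling $x$ and $y$ separately. Each parameter is a linear form in the coordinates, or a slope times a root of unity. Hence, in Lemma \ref{generic}, a shape of the configuration over $\kk(Z)$ is inherited by that of $(\alpha,\beta)$.

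\begin{lemma}\label{descent}
If the configuration of a twin pair has one of the shapes {\rm I--V}, the pair has the corresponding type.
\end{lemma}

\begin{proof}
Elements of $K$ are linearly dependent over $L$ if their vectors of conjugates are dependent over $\kk$. This settles shape I.

For shape II, no three points are collinear. Indeed, $e_{12}=e_{13}=e_{23}$ would give $e_{14}=e_{24}=-e_{12}$, whereas $e_{14}=e_{24}$ implies $e_{14}=e_{12}$. Thus $e_{12}$ differs from $e_{13}$ and from $e_{24}=-e_{13}$. The line pairs $P_1P_2\cup P_3P_4$ and $P_1P_3\cup P_2P_4$ have equations with the independent quadratic parts $Y^2-e_{12}^2X^2$ and $Y^2-e_{13}^2X^2$. So $\alpha^2,\beta^2\in L+L\alpha+L\beta$. As $\alpha,\beta$ have degree $4$, each is a quadratic polynomial in the other. The coefficients lie in $A$ because $A[\alpha]=A[\beta]$.

For shape III, $\beta_0/\alpha_0$ has the conjugates $\lambda,\lambda,-\lambda,-\lambda$, and the corresponding conjugates of $\alpha_0^2$ are $a^2,a^2,b^2,b^2$. This gives type III.

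For shape IV, $\beta_0/\alpha_0$ has the conjugates $\lambda\rho^h$ and trace $-3\lambda$, so $\lambda\in L$. Then $\omega=\beta_0/\lambda\alpha_0$ is a primitive cube root of unity in $K$, and $\theta=\alpha_0/\omega$ has the conjugates $\theta_j$. Since $K=L(\omega,\theta)$, the degree of $\theta$ is $3$.

For shape V, the parameters are non-zero, and the traces of $\alpha_0^2$, $\alpha_0^3$, $\alpha_0\beta_0$ are $6\eta^2$, $6\theta^3$, $42c$, where $c=\theta\theta'/4=\eta\eta'/3$. We may assume $\alpha_0=\theta+\eta$. Then $K\subset L(\theta,\eta)$, and equality follows from the degrees.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s5}

Let $\alpha,\beta,\gamma$ be pairwise $A$-inequivalent generators of an $A$-order, and let $\ve,\ve'$ be the slope points of $(\alpha,\beta)$ and $(\alpha,\gamma)$. Then $(\ve,\ve')$ lies in the closed set $\mathcal W\subset\TT^2$ where the system $y_{ij}=e_{ij}x_{ij}$, $z_{ij}=e'_{ij}x_{ij}$ has a solution with the $x_i$ not all equal. By Lemma \ref{ML}, it suffices to show that $\mathcal W$ contains no coset of positive dimension through $(\ve,\ve')$.

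Such a coset would contain a curve $(\ve_{ij}t^{n_{ij}},\ve'_{ij}t^{n'_{ij}})$, where the $n_{ij}$ or the $n'_{ij}$ are not all equal. Take a solution $x,y,z$ over $\kk(t)$. As in Lemma \ref{generic}, the $x_i$ are distinct. Each of $(x,y)$, $(x,z)$, $(y,z)$ is a configuration, since its slopes are not all equal at $t=1$. By Lemma \ref{mirror}, the sum of any two of $\kappa(x_{ij})$, $\kappa(y_{ij})$, $\kappa(z_{ij})$ is independent of $i,j$. Hence so is each of the three, and so are $n_{ij}$ and $n'_{ij}$. This is a contradiction. \qed

\section{Symmetric configurations with monomial slopes}\label{s6}

Let $M\neq0$ be a lattice and $R=\kk[M]$ its ring of Laurent polynomials. The units of $R$ are the monomials, and each has a degree in $M$. We write $f\sim g$ if $f/g\in R^*$. A configuration is called \emph{symmetric} if:
\begin{itemize}
\item[(S1)] its sides lie in $R$ and have greatest common divisor $1$;
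\item[(S2)] its slopes lie in $R^*$, and the differences of their degrees generate $M$;
\item[(S3)] a group acts on $R$ by ring automorphisms preserving $\kk$, and transitively on the indices, in such a way that $\sigma(x_{ij})=\lambda_\sigma x_{\sigma i,\sigma j}$ and $\sigma(y_{ij})=\mu_\sigma y_{\sigma i,\sigma j}$ with $\lambda_\sigma,\mu_\sigma\in R^*$.
\end{itemize}
The group preserves collinearity and acts on the degrees of the slopes by affine maps. We call a side $x_{jk}$ \emph{rigid} if $e_{ij}/e_{ik}$ is a sixth root of unity other than $1$ for some $i$.

\begin{proposition}\label{P}
A symmetric configuration has one of the shapes {\rm I--V}, or one of the following properties.
\begin{itemize}
\item[\rm VI.] The quotient of some two rigid sides is not in $R^*$.
\item[\rm VII.] After a translation and a scaling of $y$, the points are $\pm(a,a)$, $\pm(a',a')$, $\pm(b,-b)$, $\pm(b',-b')$, with $aa'=bb'$.
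\end{itemize}
\end{proposition}

We first recall how binomials factor. Let $u\in R^*$, $u\neq1$. If $\deg u=0$, then $1-u$ is a unit. Otherwise $1-u$ is a squarefree product of primes $1-z$, where $z\in R^*$ has primitive degree on the line $\Q\deg u$. This line is the \emph{direction} of these primes, and of every associate of $1-u$. For $\deg u\neq0$ and $v\in R^*$ we have
\[
1-u\mid 1-v\iff v\in u^{\Z},\qquad\qquad 1-u\sim1-v\iff v=u^{\pm1},
\]
as one sees from the grading of $R/(1-u)$ by $M/\Z\deg u$.

By \eqref{tri} and (S1), every side is a unit times a product of such primes. A side is \emph{mixed} if it has prime factors of different directions. A triangle is \emph{narrow} if the degrees of its slopes lie on a line, and \emph{wide} otherwise. We put
\[
\tau(w)=\frac{1+w}{1-w},\qquad\text{so that}\qquad\tau(-w)=1/\tau(w),\quad\tau(1/w)=-\tau(w).
\]
If the line through $(a,a)$ and $(b,-b)$ has slope $e$, then $a/b=-\tau(e)$.

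\subsection{There is a mixed side}

We show that VII holds. Let $x_{12}$ be divisible by primes $p=1-z$ and $p'=1-z'$ with directions $\ell\neq\ell'$. Let $\CC$ be the set of $i$ with $\ord_p(x_{1i})\geq\ord_p(x_{12})$, including $i=1$, and define $\CC'$ likewise with $p'$. By (S1), neither set contains all points. By \eqref{tri},
\begin{equation}\label{cluster}
e_{ni}/e_{nj}\in z^{\Z}\qquad(i,j\in\CC,\ n\notin\CC),
\end{equation}
and similarly for $\CC'$ and $z'$. Scale $y$ so that $e_{12}=1$, and let $\Lambda$ be the line $P_1P_2$. Let $X$ and $Y$ be the sets of points off $\Lambda$ in $\CC\setminus\CC'$ and in $\CC'\setminus\CC$, respectively. For $m\in X$ and $m'\in Y$ write
\[
a=e_{m1},\quad b=e_{m2},\quad V=a/b,\qquad a'=e_{m'1},\quad b'=e_{m'2},\quad U=a'/b'.
\]
By \eqref{cluster}, $U\in z^\Z$ and $V\in z'^{\Z}$, and neither equals $1$.

\begin{lemma}\label{rel}
Any $m\in X$ and $m'\in Y$ stand in one of the relations
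\begin{gather*}
(L_1)\ \ a=a',\qquad (L_2)\ \ b=b',\qquad (B)\ \ ab=a'b'=1,\\
(J_1)\ \ a=-U,\ a'=-V,\qquad (J_2)\ \ b=-1/U,\ b'=-1/V.
\end{gather*}
\end{lemma}

\begin{proof}
Put $e=1/e_{mm'}$ and $(v_1,v_2,u_1,u_2)=e\cdot(a,b,a',b')$. Then $u_i\in z^\Z$ and $v_i\in z'^\Z$ by \eqref{cluster}. If $u_i=1$ or $v_i=1$, the points $m,m',i$ are collinear, which is $(L_i)$. Otherwise, place $P_m$ at $(0,0)$ and $P_{m'}$ at $(1,1)$. Then $P_i=\frac{1-u_i}{v_i-u_i}(1,v_i)$, and the condition that $P_1P_2$ has slope $e$ reads
\[
(u_1v_2-e)f=(u_2v_1-e)g,\qquad f=\frac{1-u_2}{1-u_1},\quad g=\frac{1-v_2}{1-v_1}.
\]
The degree of $u_1v_2/u_2v_1=U/V$ is outside $\ell\cup\ell'$. So both binomials are non-zero. It is impossible that exactly one of $f,g$ is a unit, since then the degrees of $u_1v_2/e$ and $u_2v_1/e$ would both lie in $\ell$, or both in $\ell'$.

If $f,g$ are both units, then $u_2=1/u_1$ and $v_2=1/v_1$, and the equation gives $e=-1$. This is $(B)$. If neither is a unit, one binomial has direction $\ell$ and the other $\ell'$. After interchanging $1$ and $2$ if necessary, $u_1v_2-e\sim g$ and $u_2v_1-e\sim f$. So $f,g$ are Laurent polynomials with two terms, that is, $f\sim1+u_1$ and $g\sim1+v_1$. Hence $-e=u_1v_2v_1^{\pm1}=u_2v_1u_1^{\pm1}$ for some signs. This forces $u_2=u_1^2$, $v_2=v_1^2$ and $e=-u_1v_1$, which is $(J_1)$.
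\end{proof}

A given point of $X\cup Y$ can take part in only one of the kinds $(B),(J_1),(J_2)$, as the degrees of its slopes to $1$ and $2$ show. In $(J_1)$ and $(J_2)$, each of $m,m'$ determines the other. In $(B)$, both lie on the line $\Lambda'$ of slope $-1$ through the midpoint of $P_1P_2$.

\smallskip\noindent
{\bf Case (i).} \emph{For every mixed side and every choice of $p,p'$, all points lie in $\CC\cup\CC'$.}

We claim that in the situation of \eqref{line} the degrees of $w_0,\dots,w_3$ always lie on a line. Suppose not. If no three of them are collinear, the three products in \eqref{line} are pairwise coprime, and in one of them the two factors have different directions. If three are collinear, call the corresponding slopes $w,w',w''$, with $w,w'$ extreme, and the fourth $w'''$. Then $w-w'$ does not divide both $w-w''$ and $w'-w''$, so it has a prime factor dividing neither. Take this prime together with a prime factor of $w''-w'''$. In both cases, two primes of different directions divide one product and neither of the other two. This gives a mixed side and a point outside $\CC\cup\CC'$, which proves the claim.

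Consequently, the ratios of the sides of a collinear triple involve at most one direction, and no further point lies on a side line of a wide triangle.

Take $m\in\CC\setminus\CC'$ and $m'\in\CC'\setminus\CC$; both sets are non-empty. For $i=1,2$, the ratio $x_{mi}/x_{m'i}$ has a zero at $p$ and a pole at $p'$. So $mm'i$ is a wide triangle. Therefore $m\in X$, $m'\in Y$, the relations $(L_1),(L_2)$ do not occur, and the line $P_mP_{m'}$ contains no third point. By the remarks after Lemma \ref{rel}, $\CC\setminus\CC'=\{m\}$. By \eqref{cluster}, the degrees of the slopes at $m$ then lie on a line. But $1,a,a'$ have non-collinear degrees under $(B)$ and $(J_1)$, and so have $1,b,b'$ under $(J_2)$. This contradicts transitivity.

\smallskip\noindent
{\bf Case (ii).} \emph{There is a point $o\notin\CC\cup\CC'$.}

By \eqref{cluster}, $o$ and all points outside $X\cup Y$ lie on $\Lambda$. Moreover $c=e_{om}\in z^\Z\setminus\{1\}$ for $m\in X$, and $c'=e_{om'}\in z'^\Z\setminus\{1\}$ for $m'\in Y$. So at $o$, and hence at every point,
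\begin{equation}\label{distinct}
\text{distinct slopes have distinct degrees.}
\end{equation}

\emph{Step 1: $X$ and $Y$ are non-empty.} Suppose $Y=\emptyset$, say. The degrees of the slopes at $o$ span $\ell$, so those at any point $i$ span an affine line $\ell_i$. For $m\in X$, the line $\ell_m$ is parallel to $\ell'$ and passes through $\deg c$, so it misses $0$. Any two of these lines meet, hence coincide. For $i$ on $\Lambda$ we have $0\in\ell_i$. Thus $X$ is a class of the invariant equivalence relation $\ell_i=\ell_j$. By transitivity, the complement of every class is collinear. But \eqref{distinct} gives $\deg a,\deg b\notin\ell$, so the complement of the class of $o$ contains $1,2,m$. This is a contradiction.

\emph{Step 2: the value of $c$.} By \eqref{line}, the expressions
\begin{equation}\label{cross}
\frac{x_{o1}}{x_{o2}}=\frac{(c-a)(1-b)}{(c-b)(1-a)},\qquad
\frac{x_{12}}{x_{o1}}=\frac{(a-b)(1-c)}{(c-a)(1-b)}
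\end{equation}
keep their values when $a,b,c$ are replaced by $a',b',c'$.

Under $(B)$ this gives $\tau(c)\tau(a')=\tau(c')\tau(a)$. The two sides involve different directions, so both are units. Hence
\begin{equation}\label{cB}
c=-a'^{\,\pm1},\qquad c'=-a^{\pm1}.
\end{equation}

Under $(J_1)$ it gives $(c+U)(1+V)(c'U+V)=(c'+V)(1+U)(cV+U)$. Here $c'\neq V$ by \eqref{distinct}. Comparing the factors of direction $\ell$, we find $c+U\sim1+U$, so $c=U^2$.

Under $(L_1)$ it gives
\[
(a-c)(a-V)(1-U)(1-c')=(a-U)(a-c')(1-V)(1-c).
\]
We claim that either $c=U$, or else $\deg a\notin\ell\cup\ell'$ and $\deg c$ is a positive multiple of $\deg U$. Let $c\neq U$. Then $c'\neq V$ by the identity, and $\deg a\neq0$ by \eqref{distinct}. If $\deg a\in\ell$, the direction of $a-V$ does not occur on the right. So $\deg a\notin\ell$, and similarly $\deg a\notin\ell'$. Now $a-c$ and $a-U$ have different directions, and so have $a-V$ and $a-c'$. Hence either $a-V$ and $a-U$ have the directions $\ell$ and $\ell'$, or they are associates. Accordingly, $\deg UV$ is $\deg a$ or $2\deg a$. The same holds for $\deg cc'$, and the claim follows.

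The results for $(J_2)$ and $(L_2)$ are obtained by interchanging $1$ and $2$, which inverts $U$.

\emph{Step 3: distinct points $m,\tilde m\in X$ have distinct slopes to $o$.} Suppose both slopes equal $c$, and fix $m'\in Y$. A point of $X$ is determined by $c$ and its relation to $m'$. So the two relations differ, and at most one is among $(B),(J_1),(J_2)$. We may assume that the relation of $m$ is $(L_1)$. Then $\deg c$ is a positive multiple of $\deg U$, which excludes $(L_2)$ and $(J_2)$ for $\tilde m$. Under $(B)$ or $(J_1)$ we would have $c\neq U$ and $\deg a'\in\ell\cup\ell'$, contrary to the claim in Step 2. The same argument applies to $Y$.

\emph{Step 4.} By Step 3, $\Lambda$ is the only line through $o$ with three or more points. So such lines partition the configuration into sets of equal size. In particular, $(L_1)$ and $(L_2)$ do not occur, and $|X\cup Y|\geq3$. A relation $(J_1)$ or $(J_2)$ would now give $|X|=|Y|=1$. Hence all relations are $(B)$, and $|X|,|Y|\leq2$ by \eqref{cB}. So the configuration lies on $\Lambda$ and $\Lambda'$, with three or four points on each. Take their intersection as the origin. Then $P_2=-P_1$, and by transitivity the opposite of every point occurs. The points are therefore $\pm P_1,\pm P_o,\pm P_m,\pm P_{m'}$, and $x_ox_1/x_mx_{m'}=\tau(c)\tau(a')=\pm1$ by \eqref{cB}. This is VII.

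\subsection{There is no mixed side, and $M$ has rank at least $2$}

We show that the shape is I or II. Two observations follow from \eqref{tri}.

In a wide triangle, the three differences of slopes are coprime and have different directions. So $1/\delta\in R$, and then $\delta\in R^*$, because no side is mixed.

In a narrow triangle whose slopes have equal degrees, the sides are associates. If the degrees are not all equal, and their line is parallel to $\ell$, then the sides are not all associates, and a prime of another direction divides all three or none. So in this case the sides only have prime factors of direction $\ell$.

\emph{There is a wide triangle.} Suppose not. By (S2), some triangle has slopes of different degrees. So some side, say $x_{12}$, has a prime factor, of direction $\ell$. By the observation, $\deg e_{1k}$ and $\deg e_{2k}$ lie in $\deg e_{12}+\ell$ for all $k$. If $k$ is off the line $P_1P_2$, all prime factors of $x_{1k}$ have direction $\ell$. By (S2), some $\deg e_{kl}$ is not in $\deg e_{12}+\ell$, and we may assume that $k$ is off $P_1P_2$. The triangle $1kl$ is narrow, so $\deg e_{1k}=\deg e_{1l}$. Then $x_{1k}\sim x_{kl}(e_{1l}-e_{kl})$ has a factor of another direction, a contradiction.

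Let $123$ be wide, and put $(s_1,s_2,s_3)=-(e_{23},e_{13},e_{12})/\delta_{123}$. These are units with non-collinear degrees, and $x_{ij}=s_i-s_j$. After a translation and a scaling of $y$ by a unit, $P_i=(s_i,1/s_i)$ and $e_{ij}=-1/s_is_j$. Let $\ell_{ij}$ be the direction of $x_{ij}$, and let $P_m=(\xi,\eta)$ be any other point.

We claim that $x_{12}\mid e_{m1}-e_{m2}$. If not, then $m12$ is a narrow triangle, and some prime factor of $x_{12}$ divides $x_{m1}$ and $x_{m2}$. Since $\deg(e_{m1}/e_{12})\in\ell_{12}$, we have $e_{m1}\neq e_{13}$. So $m13$ is a triangle with sides of two directions. It is therefore wide, and $e_{m1}/e_{m3}=(s_3/s_1)^{\pm1}$. Likewise $e_{m2}/e_{m3}=(s_3/s_2)^{\pm1}$. The signs agree, because $\deg(e_{m1}/e_{m2})\in\ell_{12}$. So the claim holds after all.

Thus $e_{mi}/e_{mj}$ is a power of $s_j/s_i$ for $i,j\leq3$. The three exponents are equal, as the $\deg s_i$ are not collinear. So $e_{mi}=ws_i^{-h}$ with $w\in R^*$ and $h\in\Z$, and $h\neq0$ as $1,2,3$ are not collinear. Then $s_1,s_2,s_3$ are zeros of
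\[
\eta S^h-S^{h-1}+wS-w\xi .
\]
If $|h|\geq2$, then $\delta_{m12}$ is not a unit, so $m12$ is narrow. This gives $\deg(ws_1^{2-h})\in\ell_{12}$. The same holds with $\ell_{13}$, so $\deg w=(h-2)\deg s_1$. Similarly $\deg w=(h-2)\deg s_2$, whence $h=2$. Three possibilities remain:
\[
h=1:\ \xi\eta=1;\qquad h=2:\ \xi=\eta=0;\qquad h=-1:\ \xi=s_1+s_2+s_3,\ w=1/s_1s_2s_3 .
\]
For $h=1$, note that $\xi=-1/s_1e_{m1}$ is a unit.

Suppose that $h=-1$ occurs. Then the origin does not occur, as $s_1+s_2+s_3$ is not a product of binomials of one direction. A further point $(s_4,1/s_4)$ would form a wide triangle with two of the first three, say $1$ and $2$. The list for that triangle would make $s_1+s_2+s_3$ a unit, or $0$, or $s_1+s_2+s_4$, which is impossible. So $d=4$, and the value of $w$ gives shape II.

Suppose that $h=-1$ does not occur. All sides at the origin would be units, unlike $x_{12}$. So by transitivity the origin does not occur, and we have shape I.

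\subsection{$M$ has rank $1$}

Now $R=\kk[t,t^{-1}]$; put $n_{ij}=\deg e_{ij}\in\Z$. Normalize so that $x_1=y_1=0$, all $x_i\in\kk[t]$, and $\min\ord x_{ij}=0$. Put $W=\max\deg x_{ij}$ and $T=t^W$. By Lemma \ref{mirror}, we can multiply $y$ by a power of $t$ so that
\begin{equation}\label{n}
n_{ij}=W-\deg x_{ij}-\ord x_{ij}.
\end{equation}
Then $\ord y_{ij}=W-\deg x_{ij}$ and $\deg y_{ij}=W-\ord x_{ij}$. By (S2), $W>0$. Write
\[
x_i=p_i+\dots+q_iT,\qquad y_i=q_i'+\dots+p_i'T,\qquad \pp_i=(p_i,p_i'),\quad\qq_i=(q_i,q_i').
\]
Here $p_i=p_j$ if and only if $p_i'=p_j'$, and likewise for $q,q'$.

Let $\BB$ be the bipartite multigraph whose left vertices are the distinct $\pp_i$, whose right vertices are the distinct $\qq_i$, and whose edge $i$ joins $\pp_i$ to $\qq_i$. An automorphism in (S3) sends $t$ to a constant multiple of $t^{\pm1}$, so it preserves or interchanges the quantities $\ord x_{ij}$ and $W-\deg x_{ij}$. Thus the group acts on $\BB$, transitively on the edges, possibly interchanging left and right. We may also interchange left and right ourselves, by $f(t)\mapsto Tf(1/t)$.

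Two edges are \emph{disjoint}, \emph{adjacent} or \emph{parallel} if they share $0$, $1$ or $2$ vertices. There are at least two vertices on the left and on the right, so some, and hence every, edge is disjoint from another. For adjacent edges, $n_{ij}$ is negative or positive according as the common vertex is left or right. For disjoint edges, $n_{ij}=0$. In that case, with the quadratic form $Q(u,u')=uu'$,
\begin{equation}\label{metric}
e_{ij}=\frac{q_i'-q_j'}{p_i-p_j}=\frac{p_i'-p_j'}{q_i-q_j},\qquad Q(\pp_i-\pp_j)=Q(\qq_i-\qq_j)\neq0 .
\end{equation}

We call $Q(\mathbf u-\mathbf v)$ the distance of $\mathbf u,\mathbf v\in\kk^2$; it is non-zero for distinct vertices on the same side. Two circles with distinct centres and non-zero radii have at most two common points. If the radii are equal and there are two common points, then these and the centres form a \emph{rhombus}: its diagonals are orthogonal and have the same midpoint. Hence no four vertices on one side are mutually equidistant. Three mutually equidistant vertices are, up to translation, of the form $(\rho^js,\rho^{-j}s')$, $j\in\Z/3$.

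\begin{lemma}\label{graph}
Either $\BB$ is a $4$-cycle whose edges have a common multiplicity $\mu\geq1$, or it is one of the following simple graphs: two disjoint stars, each with $d/2\geq2$ edges; two disjoint $4$-cycles; $K_{2,3}$; a $6$-cycle; $K_{3,3}$.
\end{lemma}

\begin{proof}
If $j,k$ are parallel and $i$ is disjoint from them, then $i,j,k$ are collinear. For otherwise $x_{ij}\sim x_{jk}(e_{ik}-e_{jk})$, so $(W-\deg x_{jk})+\ord x_{jk}=|n_{jk}|$. This contradicts \eqref{n}, as both summands are positive.

Suppose that there are parallel edges. Then $i$ and its parallels span a line $\Lambda_i$, and $\Lambda_i=\Lambda_j$ for disjoint $i,j$. Take disjoint edges $1,2$, a point $3$ off $\Lambda_1$, and an edge $4$ disjoint from $3$. Every $\Lambda_i$ differs from $\Lambda_1$ or from $\Lambda_3$, and then $i$ is adjacent to both $1,2$, or to both $3,4$, respectively. So $1,3,2,4$ form a $4$-cycle, and every edge is parallel or equal to one of these.

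Now let $\BB$ be simple. By (S2), it has adjacent edges. If some vertex has degree $1$, then $\BB$ consists of at least two stars of equal size. If there were three, two would have their centres on the same side, say the left. By \eqref{metric}, these two have two leaves each, forming a rhombus. Any further right vertex is equidistant from the ends of each diagonal, so it is the centre of the rhombus. But a third left-centred star gives two further right vertices, and if there is a right-centred star, there are two of them by transitivity. So there are just two stars.

Finally, let all degrees be at least $2$. By \eqref{metric}, if two right vertices have a common neighbour, every other right vertex is equidistant from them. So their transposition preserves all distances. Hence so does every permutation of the right vertices of one component, and a component has $2$ or $3$ right vertices. If there are several components, each has $2$, and any two of these pairs are the diagonals of a rhombus. There are then exactly two components, since a plane has no three mutually orthogonal non-isotropic vectors. The same holds on the left. A connected edge-transitive bipartite graph has constant degree on each side, and the list follows.
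\end{proof}

For the $4$-cycle we need the following identity lemma.

\begin{lemma}\label{tan}
Let $w_1,\dots,w_4$ be monomials of positive degree such that $\tau(w_1)\tau(w_2)=\tau(w_3)\tau(w_4)\neq1$ and $\{w_1,w_2\}\neq\{w_3,w_4\}$. Then these two pairs are, in some order, $\{w,\rho w\}$ and $\{-\rho^2w,w^3\}$ for a monomial $w$.
\end{lemma}

\begin{proof}
The elementary symmetric functions of $w_1,w_2,-w_3,-w_4$ satisfy $\sigma_1+\sigma_3=0$, and no two of these four monomials have sum $0$. Those of least degree have sum $0$, so there are three or four of them. If there are four, then $\sigma_1=\sigma_3=0$, and they fall into opposite pairs, which is excluded. So, calling them $v_1,\dots,v_4$ in a suitable order, we have
\[
v_1+v_2+v_3=0,\qquad v_4(1+v_1v_2+v_1v_3+v_2v_3)=-v_1v_2v_3 .
\]
The bracket must be a monomial, hence equal to $1$. So the four are $v,\rho v,\rho^2v,-v^3$.
\end{proof}

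\noindent
{\bf Case (i).} \emph{$\BB$ is a $4$-cycle of multiplicity $\mu$.}

Choose edges $1,3,2,4$ forming a cycle, with $n_{13},n_{24}<0<n_{14},n_{23}$. No three of these four points are collinear. So the three line pairs through them belong to a pencil of conics, and their quadratic parts are linearly dependent (Desargues' involution theorem):
\[
\det\begin{pmatrix}1&e_{12}+e_{34}&e_{12}e_{34}\\1&e_{13}+e_{24}&e_{13}e_{24}\\1&e_{14}+e_{23}&e_{14}e_{23}\end{pmatrix}=0 .
\]
The only term of degree $n_{14}+n_{23}$ is $\pm(e_{12}+e_{34})e_{14}e_{23}$. Hence $e_{34}=-e_{12}$. By the proof of Lemma \ref{graph}, the lines $P_1P_2$ and $P_3P_4$ carry $2\mu$ points each, and the group permutes these two lines. After a translation and a constant scaling of $y$, their points are $(a_i,a_i)$ and $(b_m,-b_m)$.

We have $a_i/b_m=\pm\tau(w_{im})$, where $w_{im}=e_{im}^{\pm1}$ has positive degree. As $\tau(w_{im})=1$ at $t=0$, we can attach signs to the $a_i$ and $b_m$ so that all these quotients become $+\tau(w_{im})$. Let $\mathcal A,\mathcal A'$ be the resulting sets of values, and write $a/b=\tau(w_{ab})$ for $a\in\mathcal A$, $b\in\mathcal A'$. By transitivity, the two sets have the same size $\nu$, and $\mu\leq\nu$. If $\nu=1$, we have shape III.

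Let $\nu\geq2$. For distinct $a,a'\in\mathcal A$, the equations
\[
a/a'=\tau(w_{ab})\,\tau(-w_{a'b})\qquad(b\in\mathcal A')
\]
involve $\nu$ distinct ordered pairs $(w_{ab},-w_{a'b})$. Suppose that for some $a,a'$ they all give the same unordered pair. Then $\mathcal A'=\{b,b'\}$, $w_{ab}=-w_{a'b'}$ and $w_{ab'}=-w_{a'b}$, so $aa'=bb'$. For $\mu=2$ this is VII. For $\mu=1$ it says $e_{13}=-e_{24}$ and $e_{14}=-e_{23}$, which is shape II.

Otherwise, by Lemma \ref{tan}, for any $a\neq a'$ exactly two unordered pairs occur, namely $\{w,\rho w\}$ and $\{-\rho^2w,w^3\}$. By transitivity, every row of the matrix $(w_{ab})$ has an entry of the overall largest degree. In the rows $a,a'$ these entries must be $w^3$ and $-w^3$. They lie in different columns, and $\{w,\rho w\}$ comes from a third column. So $\nu\geq3$. The entries of largest degree in three rows are then pairwise opposite, which is absurd.

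\smallskip\noindent
{\bf Case (ii).} \emph{$\BB$ is one of the other graphs.}

We assume that VI does not hold. Consider the triples $(i;j,k)$ in which $j,k$ are adjacent and $i$ is disjoint from both. In each of our graphs these triples connect all the indices. By \eqref{tri},
\begin{equation}\label{free}
x_{ij}\in\kk^*(e_{ik}-e_{jk})\,x_{jk},\qquad x_{ik}\in\kk^*(e_{ij}-e_{jk})\,x_{jk}.
\end{equation}
We claim that the sides $x_{jk}$ of all these triples are associates. If $\BB$ has two components, then \eqref{free} shows that $x_{jk}$ divides every side within the other component, which gives the claim. If $\BB$ is connected, the two unshared ends of $j,k$ and an end of $i$ are mutually equidistant. By \eqref{metric}, $e_{ij}/e_{ik}=-\rho^{\pm1}$. So $x_{jk}$ is rigid, and the claim follows as VI fails.

By \eqref{free}, $x_{jk}$ now divides all sides, so it is a unit. Then $x_{ij}$ and $x_{ik}$ are binomials of order $0$ and degree $W$, and so are $y_{ij}$ and $y_{ik}$. It follows that
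\[
x_i=p_i+q_iT,\qquad y_i=q_i'+p_i'T\qquad(1\leq i\leq d).
\]
Translating all left vertices, or all right vertices, only translates the configuration.

\emph{Two stars with centres on different sides.} Put both centres at $0$. By \eqref{metric}, $Q$ takes the same value $c$ on all leaves. So $x_iy_i=cT$ for all $i$, which is shape I.

\emph{Two stars with centres on the left.} By \eqref{metric}, the stars are $\{1,2\}$ and $\{3,4\}$, and their leaves form a rhombus. From $\qq_1+\qq_2=\qq_3+\qq_4$ we get $e_{13}=-e_{24}$ and $e_{14}=-e_{23}$. Orthogonality of the diagonals gives $e_{12}=-e_{34}$. This is shape II.

\emph{Two $4$-cycles.} The edges join $\pm(u_h,u_h')$ to $\pm(v_h,v_h')$, for $h=1,2$. By \eqref{metric}, $v_h'=\lambda_hu_h$ and $u_h'=\lambda_hv_h$ with $\lambda_h\in\kk^*$. Orthogonality on the two sides gives
\[
\lambda_2u_1v_2+\lambda_1v_1u_2=0=\lambda_1u_1v_2+\lambda_2v_1u_2 .
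\]
So $\lambda_1=\pm\lambda_2$. After changing the sign of $(v_2,v_2')$ if necessary and scaling $y$, we have $\lambda_1=\lambda_2=1$. Put $w=v_1T/u_1=-v_2T/u_2$. The points on $y=x$ have abscissae $\pm u_1(1+w)$, $\pm u_2(1-w)$, and those on $y=-x$ have abscissae $\pm u_1(1-w)$, $\pm u_2(1+w)$. This is VII.

\emph{The graph $K_{2,3}$.} We may take the left vertices to be $\pm(u,u')$ and the right vertices to be $(\rho^jv,\rho^{-j}v')$. By \eqref{metric}, $4uu'=3vv'$. This is shape V, with $\theta=vT$, $\theta'=v'$, $\eta=u$, $\eta'=u'T$.

\emph{The $6$-cycle and $K_{3,3}$.} We may take the vertices to be $(\rho^au,\rho^{-a}u')$ and $(\rho^{-b}v,\rho^bv')$, with $a,b\in\Z/3$ and $uu'=vv'$. A perfect matching has the form $b=h-a$ or $b=a+h$. One of the first form would give a triangle with slopes $-\rho^jv'/u$, $j\in\Z/3$. Its sides would be rigid non-units, while the $x_{jk}$ above are rigid units, so VI would hold. Hence $\BB$ is the union of two matchings $b=a+h$, and after relabelling $h=\pm1$. With $\theta_j=\rho^ju+\rho^{-j}vT$ and $\lambda=v'/u$, the points are $(\rho^h\theta_{a-h},\lambda\rho^{-h}\theta_{a-h})$. This is shape IV.

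This proves Proposition \ref{P}. \qed

\section{Proof of Theorem \ref{T4}}\label{s7}

Let $\Sigma\subset\VV$ be the set of slope points of the sporadic pairs. By (F2) and (F3), it suffices to bound $|\Sigma|$. By Lemma \ref{ML}, this reduces to the following statement.

\begin{lemma}
For every subtorus $H$ of $\TT$ there is a number $c$, depending only on $d$ and $H$, such that $|\Sigma\cap Z|\leq c^{r+1}$ for every coset $Z\subset\VV$ of $H$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$. We may assume that $\dim H>0$ and $\Sigma\cap Z\neq\emptyset$.

The group ${\rm Gal}(\kk/L)$ acts transitively on the indices by $\sigma(\xi^{(i)})=\xi^{(\sigma i)}$. Let it act semilinearly on $\kk[\TT]$ by $\sigma(e_{ij}/e_{lm})=e_{\sigma i,\sigma j}/e_{\sigma l,\sigma m}$. For a slope point $\ve$ we have $(\sigma f)(\ve)=\sigma(f(\ve))$. So $\Sigma\cap Z\subset Z\cap\sigma Z$, where $\sigma Z$ is a coset of a torus $H'$ obtained from $H$ by permuting the indices. If $\sigma Z\neq Z$, then $Z\cap\sigma Z$ is a coset of $H\cap H'$. This group has smaller dimension and is one of at most $d!$ groups, so the induction hypothesis applies to the components of $Z\cap\sigma Z$.

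We may thus assume that the Galois group acts on $R=\kk[Z]$. This ring is isomorphic to $\kk[M]$, where $M$ is the character group of $H$. Scale the configuration of Lemma \ref{generic} so that (S1) holds. Condition (S2) is clear, and (S3) follows from the uniqueness in that lemma together with (S1). By Lemma \ref{descent}, the shapes I--V are excluded, because $Z$ contains the slope point of a sporadic pair. So VI or VII holds. In both cases we find a function $\varphi\in\kk(Z)$, not in $R^*$, with $\varphi(\ve)\in\Gamma$ for all $\ve\in\Sigma\cap Z$.

If $x_{jk}$ is rigid, then $\alpha_{jk}$ divides $6$ by \eqref{div}, for every twin pair with slope point in $Z$. So in case VI we take for $\varphi$ the quotient of the two rigid sides.

In case VII, write $a/b=\tau(u)$ and $a/b'=\tau(v)$. Then $u,v$ are quotients of slopes, and
\[
(a,b,b',a')=\lambda\big((1+u)(1+v),\ (1-u)(1+v),\ (1+u)(1-v),\ (1-u)(1-v)\big)
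\]
with $4\lambda=a+b+b'+a'$. By (S2), one of $u,v$ is non-constant, say $u$. The same relations hold for a twin pair with slope point $\ve\in Z$. There $2a,2b,2b',2a'$ are differences of conjugates of $\alpha$, so $\lambda\in A_G[1/6]$. In this ring, $1-u(\ve)$ therefore divides the differences of $\pm b,\pm a'$. By \eqref{div}, the slopes between the corresponding four points are all congruent modulo $1-u(\ve)$. Two of these slopes are opposite units, so $1-u(\ve)$ divides $2$. We take $\varphi=1-u$.

By Lemma \ref{generic}, $\varphi$ has a bounded number of expressions $F_1/F_2$, with polynomials of bounded degree, such that each $\ve\in\Sigma\cap Z$ satisfies $F_2(\ve)\neq0$ for one of them. For each expression, apply Lemma \ref{ML} to
\[
\{(e,w)\in Z\times\kk^*:\ F_2(e)\,w=F_1(e)\}.
\]
This set is defined in degree bounded in terms of $d$ and $H$. A coset of a subtorus inside it cannot project onto $Z$. Indeed, the projection would be generically injective, hence an isomorphism, and then $\varphi=w$ would lie in $R^*$. So $\Sigma\cap Z$ is covered by at most $c_1^{r+1}$ cosets in $Z$ of proper subtori of $H$. Here $c_1$ and the finite list of subtori depend only on $d$ and $H$. The induction hypothesis completes the proof.
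\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{s8}

Let $A=\Z$. Then $r<3\cdot d!$, so the bounds proved above for the numbers of slope points depend only on $d$.

We first compare the types of Sections \ref{s1} and \ref{s2}. For type I, a matrix with coprime integer entries relating the components of a twin pair has determinant $\pm1$, by \cite[Lemma 6.4]{BEG}. For type II the definitions agree.

In type III, $\lambda$ is a slope, hence a unit, so $\lambda=i$ with $i^2=-1$. Write $\alpha=\alpha_0+a$ and $\beta=\beta_0+b$. Then $b-ia=\beta-i\alpha$ is integral, so $a,b\in\Z$. Thus $\alpha_0^2=m+ni$ with $m,n\in\Z$. Since $\beta_0=(\alpha_0^3-m\alpha_0)/n$ lies in $\Z[\alpha_0]$, we get $n=\pm1$. Changing the signs of $i$ and $\beta$ if necessary, we have $n=1$.

In type IV, $c\rho$ is a slope, so we may assume $c=1$. Since $\beta-\rho\alpha$ is integral, $\alpha_0$ and $\beta_0$ are again equivalent to $\alpha$ and $\beta$. Thus $\theta^3=n\theta+m$ with $m,n\in\Z$, and $n\neq0$ as $\alpha_0$ has degree $6$. From $(\alpha_0^3-m)/n=-\alpha_0-\beta_0\in\Z[\alpha_0]$ we get $n=\pm1$.

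In type V, $-4c\rho^2/\theta^2$ is a slope. So $4c/\theta^2$ would be a unit of degree $3$ with rational cube, which is impossible.

It remains to describe the twin pairs with a given slope point, that is, with given $\Q$-equivalence classes of $\alpha$ and $\beta$. The algebraic integers in $\Q+\Q\alpha$ form a group $\Z+\Z\alpha^*$; define $\beta^*$ likewise. Up to equivalence, $\alpha=m\alpha^*$ and $\beta=m'\beta^*$ with $m,m'>0$. Write $\beta=f(\alpha)$ with $f\in\Z[X]$. Then $(\beta-f(0))/m$ lies in $\Z[\alpha^*]$, so $m$ divides $m'$ and $f(0)$. By symmetry, $m=m'$ and $\Z[\alpha^*]=\Z[\beta^*]$.

Write $\beta^*=\sum_{j<d}f_j\alpha^{*j}$. For any $m>0$, the orders $\Z[m\alpha^*]$ and $\Z[m\beta^*]$ have the same discriminant. So they are equal if and only if $m\beta^*\in\Z[m\alpha^*]$, that is,
\[
m^{j-1}\mid f_j\qquad(2\leq j<d).
\]
These $f_j$ are not all zero, so the admissible $m$ are exactly the divisors of one positive integer $N$. Taking one pair $(\alpha^*,\beta^*)$ for each point of $\Sigma$ gives Theorem \ref{T2}.

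For Theorem \ref{T1}, take one $\alpha^*$ for each point $(\ve,\ve')$ counted in Section \ref{s5}, together with the greatest common divisor of the numbers $N$ belonging to $\ve$ and $\ve'$. \qed

\end{document}
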